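# Flat tori with only one sphere of prescribed mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** Every positive function on a flat 2-torus is the curvature of at least three, and generically four, closed convex curves. The Morse homology of forced mean curvature flows predicts a corresponding bound of eight spheres in a flat 3-torus, and this has been announced for generic functions with small Hessian. We show that the bound fails for general positive functions, even generically. Every flat 3-torus carries a non-empty $C^1$-open set of positive functions, each of which is the mean curvature of exactly one Alexandrov-embedded sphere. No symmetry, convexity, area or index assumption is made on the spheres. The main tool is a maximum principle based on the fact that a mean convex immersed 3-ball is a CAT(0) space.

## 1 - Introduction.

**1.1 - Spheres of prescribed mean curvature.** Problem 59 of Yau's list [28] asks which functions on $\mathbb R^3$ are the mean curvature of a closed surface of given genus. For periodic functions, the analogous question about plane curves has a classical answer. Arnold [5] and Kozlov [20] deduced from the Conley–Zehnder theorem [11] that every smooth positive function on a flat 2-torus is the curvature of at least three closed convex curves, and of at least four when these are non-degenerate (see [14]). No smallness hypothesis is needed. This paper concerns the same statement one dimension higher.

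An **Alexandrov ball** in a 3-manifold is a smooth immersion $\iota$ of the closed 3-ball $\Omega$. The restriction of $\iota$ to $\Sigma:=\partial\Omega$, taken up to reparametrisation, is an **Alexandrov-embedded sphere**. We denote by $\nu$ its outward unit normal and by $H$ its mean curvature, which for us is the *sum* of the principal curvatures. When $H=F\circ\iota$, we call $\Omega$ an **$F$-ball** and $\Sigma$ an **$F$-sphere**.

In [26], Smith develops the analysis needed for a Morse homology of forced mean curvature flows. He announces as a consequence that a generic positive function $F$ on a flat $(d+1)$-torus is the mean curvature of at least $2^{d+1}$ Alexandrov-embedded hyperspheres, provided that
$$\sup|D^2F|<(3-2\sqrt2)\inf F^3 .$$
(His mean curvature is the average of the principal curvatures.) The case of curves suggests that this hypothesis might only be a limitation of the method. We show that it cannot be removed.

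**Theorem 1.1.1.** *Let $T^3$ be a flat 3-torus and let $k\geq1$. There is a non-empty set $\mathcal O$ of smooth positive functions on $T^3$, open in the $C^1$ topology, such that every $F\in\mathcal O$ is the mean curvature of exactly $k$ Alexandrov-embedded spheres. These spheres are embedded, strictly convex, non-degenerate and of Morse index $1$.*

In particular, the set of positive functions admitting two or more Alexandrov-embedded spheres is not even dense. The theorem follows from a statement in the universal cover, in which the perturbation need not be periodic.

**Theorem 1.1.2.** *For every lattice $\Lambda\subset\mathbb R^3$ there exist a smooth, positive, $\Lambda$-periodic function $F_0$ and $\eta>0$ with the following property. If $F$ is smooth and $\|F-F_0\|_{C^1(\mathbb R^3)}<\eta$, then there is exactly one $F$-sphere in a small ball about each point of $\Lambda$, and there are no other $F$-spheres in $\mathbb R^3$. These spheres are embedded, strictly convex, non-degenerate and of Morse index $1$.*

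To obtain Theorem 1.1.1, apply this to a lattice which contains that of $T^3$ with index $k$, and note that every Alexandrov ball in $T^3$ lifts to $\mathbb R^3$.

**Remark:** Most earlier work concerns existence. Perturbative spheres are constructed in [29] and [22], and branched spheres in [8], [9] and [12]. Hypersurfaces of uncontrolled topology are constructed in closed manifolds in [30] and [6], and in periodic media in [16]. The closest counting results are [23] and [26], and both only consider convex spheres satisfying a pinching condition. Theorem 1.1.1 counts all Alexandrov-embedded spheres.

**Remark:** Our argument is specific to spheres in dimension three. We make no claim about surfaces of higher genus, about immersions which are not Alexandrov-embedded, or about higher dimensions. We also do not know whether $k=0$ can occur on an open set.

**1.2 - Morse homology.** The $F$-balls are the critical points of
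$$\operatorname{Area}(\Sigma)-\int_\Omega F\circ\iota .$$
Non-degeneracy and Morse index refer to the Jacobi operator
$$J:=-\Delta-|A|^2-\partial_\nu F,$$
where $A$ is the shape operator. For constant $F$, the critical points form a copy of $T^3$, with one unstable direction. One therefore expects the Morse homology to be that of $T^3$ shifted by one degree, as in [26]. This requires at least $1,3,3,1$ spheres of index $1,2,3,4$ respectively. One likewise expects the signed count of solutions to be $-\chi(T^3)=0$, as in [23].

For $F\in\mathcal O$, however, any chain complex generated by the critical points is concentrated in degree $1$, and the signed count is $-k$. Thus neither the homology nor the degree extends to an invariant of all Alexandrov-embedded spheres and all positive functions.

**1.3 - Trapping.** The difficulty in Theorem 1.1.2 is to exclude spheres of arbitrarily large area, diameter and curvature. The estimates of Meeks and Tinaglia [21] concern embedded discs of constant mean curvature, and do not apply here. We study instead the interior of the ball.

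Give $\Omega$ the flat metric pulled back by $\iota$, and let $d$ denote its intrinsic distance. We say that $\Omega$ **encloses** a set $K\subset\mathbb R^3$ whenever the inclusion of $K$ lifts continuously through $\iota$ to the interior of $\Omega$. Our first step shows that a mean convex ball which encloses no large round ball resembles a tree.

**Theorem 1.3.1, Bottlenecks.** *There is a universal constant $c$ with the following property. Let $D\geq1$ and $0<\delta\leq1/D$. Let $\Omega$ be an Alexandrov ball in $\mathbb R^3$ with $H\geq\delta$ which encloses no closed ball of radius $D$. Let $o,m_1,m_2\in\Omega$ satisfy $d(o,m_1)=d(o,m_2)=t$. If $m_1$ and $m_2$ are joined by a rectifiable path in $\{d(o,\cdot)\geq t\}$, then*
$$d(m_1,m_2)\leq C:=6c\sqrt{D/\delta}.$$

The exponent matters. A tree with bottlenecks of size $C$ needs mean curvature of order $1/C\sim\sqrt\delta$ somewhere in order to close up, and this is much larger than $\delta$. We show that it cannot obtain this curvature from thin parallel tubes without lying inside one of them.

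Write points of $\mathbb R^3$ as $X=(x,z)\in\mathbb R^2\times\mathbb R$. Given a lattice $P\subset\mathbb R^2$, call the lines $\{p\}\times\mathbb R$, $p\in P$, the **axes**, and let $s$ denote the distance to their union.

**Theorem 1.3.2, Trapping.** *For every $P$ and every $D\geq1$, there exist $\delta\in\,]0,1/12]$ and $\epsilon_0>0$ such that the following holds for all $0<\epsilon\leq\epsilon_0$. Let $\Omega$ be an Alexandrov ball in $\mathbb R^3$ such that*

*(1) $H\geq\delta$ everywhere;*

*(2) $H\leq3\delta$ wherever $s>\epsilon$; and*

*(3) $\Omega$ encloses no closed ball of radius $D$.*

*Then $\iota(\Omega)$ lies within distance $\epsilon$ of a single axis.*

No upper bound is imposed on $H$ inside the tubes.

**1.4 - Constructing the example.** The function $F_0$ equals $2\delta$ away from the axes. Along each axis it is very large on a string of long thin beads, one about each lattice point, which are separated by narrow gaps. The gaps are chosen with two properties. First, an $F$-ball which encloses a small round ball in one bead must also enclose one in the next bead, and so on indefinitely. This is impossible, which gives hypothesis (3) of Theorem 1.3.2. Second, a thin surface cannot cross a gap. Every $F$-sphere is therefore confined to one bead, where $F_0$ is radial, and reflection shows that it is nearly round.

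Several ingredients are known. The CAT(0) property is an instance of a theorem of Alexander, Berg and Bishop [3]. The passage from stable minimal surfaces to bottlenecks is the filling radius argument of Gromov and Lawson [17]. The barriers of Section 3.1 are modelled on the catenoid, as in [18]. That large mean curvature over a wide region obstructs existence is a classical principle (see [15]). The reflection method is Alexandrov's [4], which we use in the form of [19], stopping short of the centre as in [10].

## 2 - Mean convex balls.

**2.1 - Enclosed sets.** In this section, $\Omega$ is an Alexandrov ball in $\mathbb R^3$ with $H>0$. Since linear functions have no critical points in the interior of $\Omega$, the image $\iota(\Omega)$ lies in the convex hull of $\iota(\Sigma)$. For a smooth function $q$ on $\mathbb R^3$, we have
$$\Delta_\Sigma q=\operatorname{Tr}_{T\Sigma}D^2q-H\langle Dq,\nu\rangle. \tag{1}$$

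**Lemma 2.1.1.** *Suppose that $H\geq F\circ\iota$ for some function $F$ on $\mathbb R^3$.*

*(1) Let $g$ be a smooth function over a closed disc $\{|y|\leq R\}$ in some plane, and let $g_t:=g+t(R^2-|y|^2)$. Suppose that $\Omega$ encloses the graph of $g$. Suppose also that, for $0\leq t\leq T$, the mean curvature of the graph of $g_t$, with respect to its upward normal, is everywhere less than $F$. Then $\Omega$ encloses the lens between the graphs of $g$ and $g_T$.*

*(2) Let $K$ be a compact convex set, and let $K^\sigma$ be its closed $\sigma$-neighbourhood. If $F>2/\sigma$ on $K^\sigma$, and if $\Omega$ encloses the closed ball of radius $\sigma$ about some point $X_0\in K$, then it encloses $K^\sigma$.*

**Proof:** In the first case, let $K_t$ be the lens between the graphs of $g$ and $g_t$. In the second, let $K_t:=(X_0+t(K-X_0))^\sigma$ for $t\in[0,1]$. We continue the given lift of $K_0$ along vertical segments in the first case, and along segments leaving $X_0$ in the second.

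The set of $t$ for which $K_t$ lifts into the interior of $\Omega$ is open. Suppose that there is a first value $t$ at which this fails. By compactness of $\Omega$, the set $K_t$ still lifts to $\Omega$, and its lift meets $\Sigma$. In the first case, $\Sigma$ is touched from the inside by the graph of $g_t$, at a point where $|y|<R$. In the second, it is touched from the inside by a ball of radius $\sigma$. In either case $H<F$ at the point of contact, which is absurd. $\square$

**2.2 - The distance function.** We recall two facts about riemannian manifolds with boundary.

First, by [3], such a manifold has Alexandrov curvature at most $0$ whenever two conditions hold: its interior has non-positive sectional curvature, and its boundary has non-positive sectional curvature along every tangent 2-plane all of whose normal curvature vectors point outwards. In our case, the only 2-plane tangent to $\Sigma$ at a given point is the tangent plane. Since $H>0$, it contains a direction whose normal curvature vector points inwards, so the second condition is vacuous. As $\Omega$ is compact and simply connected, the Cartan–Hadamard theorem [7, II.4.1] shows that **$\Omega$ is a CAT(0) space**.

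Second, geodesics of $\Omega$ have Lipschitz velocity. Almost everywhere, their acceleration vanishes at interior points, and is normal to $\Sigma$ and bounded by $\sup|A|$ at boundary points (see [1], [2] and [3]).

For $m,\xi\in\Omega$, let $\log_m\xi\in\mathbb R^3$ be the initial velocity of the geodesic from $m$ to $\xi$, parametrised over $[0,1]$. Alexandrov angles coincide with the Euclidean angles between initial velocities, so the CAT(0) law of cosines reads
$$d(\xi_1,\xi_2)\geq|\log_m\xi_1-\log_m\xi_2|. \tag{2}$$

**Lemma 2.2.1.** *Let $o\in\Omega$ and $\xi\in\Sigma$, and suppose that $\rho:=d(o,\xi)>0$. There exists $X_0\in\mathbb R^3$ such that $|\iota(\xi)-X_0|=\rho$ and, for $\xi'\in\Sigma$ near $\xi$,*
$$d(o,\xi')\geq|\iota(\xi')-X_0|-O\big(d(\xi,\xi')^3\big).$$

**Proof:** Let $v$ be the unit tangent at $\xi$ of the geodesic from $o$ to $\xi$, and let $X_0:=\iota(\xi)-\rho v$.

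Suppose first that $v$ is transverse to $\Sigma$. The geodesic then ends in a straight segment lying, apart from $\xi$, in the interior of $\Omega$. Fix a point $m\neq\xi$ of this segment. By transversality, every $\xi'\in\Sigma$ near $\xi$ is joined to $m$ by a straight segment in $\Omega$. Thus $\log_m\xi'=\iota(\xi')-\iota(m)$ and $\log_mo=X_0-\iota(m)$, and the result follows from (2).

Suppose now that $v$ is tangent to $\Sigma$, and let $\ell:=d(\xi,\xi')$. Integrating the acceleration of the geodesic from $\xi$ to $\xi'$ twice yields
$$\iota(\xi')-\iota(\xi)=\log_\xi\xi'+E,$$
where $E=O(\ell^2)$, and where the component of $E$ orthogonal to $\nu(\xi)$ is $O(\ell^3)$. In particular $\langle E,v\rangle=O(\ell^3)$, so that
$$|\iota(\xi')-X_0|^2=|\rho v+\log_\xi\xi'|^2+O(\ell^3).$$
Since $\log_\xi o=-\rho v$, the result follows from (2) with $m=\xi$. $\square$

**2.3 - Bottlenecks.** We first show that loops in $\Omega$ can be filled nearby.

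**Lemma 2.3.1.** *There is a universal constant $c$ such that, under the hypotheses on $\Omega$ of Theorem 1.3.1, every Lipschitz loop $\gamma$ in $\Omega$ bounds an integral 2-current whose support lies at distance less than $R_1:=c\sqrt{D/\delta}$ from $\gamma$.*

**Proof:** Minimise mass among the integral currents in $\Omega$ with boundary $\gamma$. Since $H>0$, the support of the minimiser does not meet $\Sigma\setminus\gamma$, by the maximum principle [27]. Away from $\gamma$, it is therefore a smooth, oriented, stable minimal surface in the interior of $\Omega$ (see [25]).

Suppose that this surface has a point at distance at least $R_1$ from $\gamma$. By Schoen's estimate [24], the curvature of an oriented stable minimal surface immersed in $\mathbb R^3$ is bounded by a universal multiple of the inverse of the intrinsic distance to its boundary. Hence, for some universal $c_1$, the ball $\Omega$ encloses a minimal graph $g$ over a disc of radius $R:=R_1/c_1$, with
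$$g(0)=0,\qquad Dg(0)=0,\qquad|D^2g|\leq1/R .$$
In particular, $|Dg|\leq1$.

The mean curvature of a graph $u$ is $-a^{ij}(Du)u_{ij}$, where the functions $a^{ij}$ and their derivatives are bounded. With $g_t$ as in Lemma 2.1.1, we have $|Dg_t-Dg|\leq2tR$ and $|D^2g_t-D^2g|\leq 2t$. The mean curvature of $g_t$ is therefore at most $c_2t$, for some universal $c_2$. By Lemma 2.1.1, $\Omega$ encloses the lens between $g$ and $g_T$, where $T:=\delta/(2c_2)$.

Since $\delta\leq1/D$, a sufficiently large choice of $c$ ensures that $R\geq2D$ and $TR^2\geq8D$. Over $\{|y|\leq D\}$ we then have $g\leq D$ and
$$g_T\geq-D+\tfrac34TR^2\geq5D .$$
The lens thus contains a closed ball of radius $D$, contrary to hypothesis. $\square$

**Proof of Theorem 1.3.1:** Suppose that $\ell:=d(m_1,m_2)>6R_1$. Let $\gamma$ be the loop formed by the geodesic from $o$ to $m_1$, the given path from $m_1$ to $m_2$, and the geodesic from $m_2$ to $o$. Define $\Theta:\Omega\to\mathbb R^2$ by
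$$\Theta:=(u,v):=\big(t-d(o,\cdot),\ d(m_1,\cdot)\big).$$
This map is 1-Lipschitz for the supremum norm. It sends the three sides of $\gamma$ into the convex sets
$$\{u=v\},\qquad\{u\leq0\},\qquad\{v\geq\max(u,\ell-u)\}$$
respectively. The point $Q:=(R_1,3R_1)$ lies at distance at least $R_1$ from each of these sets.

Straightening each side within its convex set deforms $\Theta(\gamma)$ into the triangle with vertices $(t,t)$, $(0,0)$ and $(0,\ell)$. Since $t\geq\ell/2$, this triangle surrounds $Q$. Thus $\Theta(\gamma)$ has non-zero winding number about $Q$, and the support of any current bounded by $\gamma$ contains a point of $\Theta^{-1}(Q)$. Such a point lies at distance at least $R_1$ from $\gamma$, contradicting Lemma 2.3.1. $\square$

## 3 - Trapping.

**3.1 - A maximum principle for trees.** The next lemma allows us to add to any function on $\Sigma$, at a suitable maximum, a term with bounded gradient and uniformly positive trace on 2-planes. It is here that the bottlenecks and the CAT(0) property are combined.

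**Lemma 3.1.1.** *Let $\Omega$ and $C$ be as in Theorem 1.3.1, and let $L:=32C$. Let $G:\Sigma\to[-\infty,\infty[$ be continuous and not identically $-\infty$. There exist $\xi\in\Sigma$ and $X_0\in\mathbb R^3$ such that $G(\xi)$ is finite,*
$$\tfrac9{16}L\leq|\iota(\xi)-X_0|\leq\tfrac{25}{16}L,$$
*and the function $\kappa(X):=2\sqrt{L|X-X_0|}$ satisfies, for $\xi'\in\Sigma$ near $\xi$,*
$$G(\xi')+\kappa(\iota(\xi'))\leq G(\xi)+\kappa(\iota(\xi))+O\big(d(\xi,\xi')^3\big).$$

**Proof:** Fix an interior point $o$ of $\Omega$. Form a length space $\Omega^+$ by attaching the ray $]-\infty,0]$ to $\Omega$, with $0$ identified to $o$. Define $b:\Omega^+\to\mathbb R$ to be $d(o,\cdot)$ on $\Omega$ and the identity on the ray.

For $m\in\Omega^+$, let $U_m$ be the set of points of $\Omega$ which are joined to $m$ by a rectifiable path in $\{b\geq b(m)\}$. We claim that, for $\xi\in U_m$,
$$b(\xi)\leq b(m)+d(m,\xi)\leq b(\xi)+C. \tag{3}$$
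If $m$ lies on the ray, the first inequality is an equality. Otherwise, it is the triangle inequality, and the second follows upon applying Theorem 1.3.1 to $m$ and the point of the geodesic $[o,\xi]$ at which $b=b(m)$.

Writing $\rho:=d(m,\xi)$, define
$$f_m(\xi):=b(m)+2\sqrt{L\rho}=\big(b(m)+\rho\big)+L-\big(\sqrt\rho-\sqrt L\big)^2. \tag{4}$$
Let $M$ be the supremum of $G(\xi)+f_m(\xi)$ over all pairs $(m,\xi)$ with $\xi\in\Sigma\cap U_m$. By (3) and (4), $M$ is finite. Given $\xi\in\Sigma$, we may take $m$ to be the point at distance $L$ from $\xi$ along the geodesic which runs to $o$ and then down the ray. This yields
$$M\geq G(\xi)+b(\xi)+L. \tag{5}$$

Now fix $m$ such that the set
$$K:=\{\xi\in\Sigma\cap U_m\ |\ G(\xi)+f_m(\xi)\geq M-C\}$$
is non-empty. For $\xi\in K$, (5) gives $f_m(\xi)\geq b(\xi)+L-C$. By (3) and (4), $(\sqrt\rho-\sqrt L)^2\leq2C=L/16$, so that
$$\tfrac9{16}L\leq\rho\leq\tfrac{25}{16}L .$$
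By (3) again, $b\geq b(m)+17C$ on $K$. However, $U_m\cap\{b>b(m)\}$ is both open and closed in $\Omega\cap\{b>b(m)\}$. Hence $K$ is compact, and a point $\xi$ which maximises $G+f_m$ over $K$ is a local maximum of this function over $\Sigma$.

If $m\in\Omega$, the result follows from Lemma 2.2.1. If $m$ lies on the ray, then $d(m,\cdot)=|b(m)|+d(o,\cdot)$. In this case we apply Lemma 2.2.1 to $o$, and move the resulting point a further distance $|b(m)|$ directly away from $\iota(\xi)$. The triangle inequality then gives the same lower bound for $d(m,\cdot)$. $\square$

The Hessian of $\kappa$ has eigenvalues $\sqrt L\,|X-X_0|^{-3/2}\,(-\tfrac12,1,1)$. Thus, at $\iota(\xi)$, for every 2-plane $\Pi$,
$$|D\kappa|\leq\frac43,\qquad\operatorname{Tr}_\Pi D^2\kappa\geq\frac{32}{125L}\geq\frac1{4L}. \tag{6}$$

**3.2 - Funnels.** We now construct a barrier which keeps the maximum out of the tubes. Let $e_3$ be the vertical unit vector, and let $d_0$ be the least distance between two points of $P$.

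**Lemma 3.2.1.** *For all $\mu>0$ and all sufficiently small $\epsilon>0$, there is a smooth non-negative function $\Psi=\psi(s)$ on $\{s>\epsilon\}$, tending to $+\infty$ as $s\to\epsilon$, with the following property. At every point, and for every vector $a$ with $|a-e_3|\leq1/6$, the vector $N:=a-D\Psi$ is non-zero, and*
$$-\operatorname{Tr}_{N^\perp}D^2\Psi\geq\tfrac14|D\Psi|-\mu .$$

**Proof:** For $s>\epsilon$, define
$$Y:=\Big(1+\frac{(s-\epsilon)^2}{\epsilon^2}\Big)^{-1/16},\qquad p:=\frac Y{\sqrt{1-Y^2}}.$$
Then $p$ is positive and decreasing, and
$$\frac{-p'}{p(1+p^2)}=\frac{-Y'}Y=\frac{s-\epsilon}{8(\epsilon^2+(s-\epsilon)^2)}\leq\frac1{4s}. \tag{7}$$
Moreover, $p\sim\sqrt8\,\epsilon/(s-\epsilon)$ as $s\to\epsilon$, so $p$ is not integrable there. Let $s_0:=\min(1,d_0/4)$. Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ for $s\leq s_0/2$ and to $0$ for $s\geq s_0$, and define
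$$\psi(s):=\int_s^\infty\chi_0\,p .$$

Since $D\Psi$ is horizontal, $N\neq0$. Over $\{s\geq s_0/2\}$, both $D\Psi$ and $D^2\Psi$ tend uniformly to $0$ with $\epsilon$, so the inequality holds there for small $\epsilon$.

Over $\{s\leq s_0/2\}$, let $n$ and $\theta$ be the radial and angular unit vectors about the nearest axis. Then
$$-D\Psi=p\,n,\qquad-D^2\Psi=p'\,n\otimes n+\frac ps\,\theta\otimes\theta .$$
Writing $a=a_nn+a_\theta\theta+a_3e_3$, we obtain
$$-|N|^2\operatorname{Tr}_{N^\perp}D^2\Psi=p'\,(a_3^2+a_\theta^2)+\frac ps\big(a_3^2+(a_n+p)^2\big).$$
The condition $|a-e_3|\leq1/6$ yields
$$a_3^2+a_\theta^2\leq\tfrac{49}{36},\qquad a_3^2+(a_n+p)^2\geq\tfrac{25}{36}(1+p^2),\qquad|N|^2\leq\tfrac{49}{36}(1+p^2).$$
Together with (7), these give
$$-\operatorname{Tr}_{N^\perp}D^2\Psi\geq\frac{51}{196}\,\frac ps\geq\frac p4 .\qquad\square$$

**Proof of Theorem 1.3.2:** With $L=32C$ as above, the product $\delta L=192c\sqrt{D\delta}$ tends to $0$ with $\delta$. Choose $\delta\leq\min(1/12,1/D)$ such that $\delta L<1/224$. Choose $\epsilon_0<d_0/4$ such that Lemma 3.2.1 holds with $\mu:=1/(64L)$ for all $\epsilon\leq\epsilon_0$.

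Suppose that $\Sigma$ has a point where $s>\epsilon$. Apply Lemma 3.1.1 to the function $G$ which equals $8(z-\Psi)$ where $s>\epsilon$, and $-\infty$ elsewhere. At the resulting point $\xi$ we have $s>\epsilon$, and the function
$$q:=z-\Psi+\kappa/8$$
satisfies $\nabla_\Sigma q=0$ and $\Delta_\Sigma q\leq0$.

Let $a:=e_3+D\kappa/8$. By (6), $|a-e_3|\leq1/6$. Since $Dq=a-D\Psi=N$, the tangent plane of $\Sigma$ at $\xi$ is $N^\perp$. By (1), (6) and Lemma 3.2.1,
$$\Delta_\Sigma q\geq\frac1{32L}+\frac14|D\Psi|-\frac1{64L}-3\delta\Big(\frac76+|D\Psi|\Big)\geq\frac1{64L}-\frac72\delta>0,$$
which is absurd.

Thus $s\leq\epsilon$ over $\Sigma$. Since $\Sigma$ is connected, it lies in a single tube, and since this tube is convex, so does $\iota(\Omega)$. $\square$

## 4 - The prescribing function.

**4.1 - Beads.** After a rotation and a dilation, we may suppose that $e_3$ is a primitive vector of $\Lambda$. The horizontal projection $P$ of $\Lambda$ is then a lattice in $\mathbb R^2$. Choose $D\geq1$ such that every ball of radius $D$ contains a unit ball centred on a point of $\Lambda$. Let $\delta$ and $\epsilon_0$ be as in Theorem 1.3.2, and fix
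$$\epsilon:=\min\Big(\epsilon_0,\frac1{200},\frac{d_0}8\Big),\qquad w:=\Big(\frac\epsilon4\Big)^2,\qquad\sigma:=\frac{w^2}{200}.$$

We choose three auxiliary functions.

(1) $\Phi:[0,1]\to\,]40,\infty[$ is smooth, with $\Phi'<0$ everywhere and $\Phi'=-1$ on $[0,\epsilon^2]$. It satisfies
$$\Phi\geq2/\sigma\ \text{ on }\ [0,(\tfrac12-w)^2],\qquad\Phi\leq50\ \text{ on }\ [(\tfrac12-w+\sigma)^2,1].$$

(2) $\beta:\mathbb R\to[0,1]$ is smooth, equals $1$ for $|z|\leq\frac12-\frac w2$, vanishes for $|z|\geq\frac12+\frac w2$, and satisfies $\sum_{j\in\mathbb Z}\beta(z-j)=1$.

(3) $\chi:[0,\infty[\,\to[0,1]$ is smooth and non-increasing, equals $1$ on $[0,\epsilon/2]$, vanishes on $[2\epsilon,\infty[$, and satisfies $0<\chi(\epsilon)\leq\delta/(2\Phi(0))$.

Writing $r:=|x|$, define
$$B(X):=\chi(r)\beta(z)\Phi(|X|^2),\qquad F_0(X):=2\delta+\sum_{\lambda\in\Lambda}B(X-\lambda).$$
By periodicity, it suffices to study the axis through the origin. Its **beads** are the convex sets
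$$\mathcal B_j:=\{r\leq\epsilon/2,\ |X-je_3|\leq\tfrac12-w\},\qquad j\in\mathbb Z .$$

From now on, $F$ is smooth and $\|F-F_0\|_{C^1}<\eta\leq\delta/2$. The following bounds are immediate:
$$\begin{aligned}&F\geq\delta\ \text{ everywhere},&&F\leq3\delta\ \text{ on }\{s\geq\epsilon\},\\&F>32\ \text{ on }\{r\leq\epsilon/2\},&&F>2/\sigma\ \text{ on every bead},\end{aligned} \tag{8}$$
and
$$F\leq51\quad\text{on}\quad\{r\leq\epsilon,\ |z-\tfrac12|\leq w-\sigma\}. \tag{9}$$

We also record two monotonicity properties, which hold for some $c_0>0$.

**(M1)** On $\{r\leq\epsilon\}$, $F_0$ is a function of $(r^2,z)$ whose derivative with respect to $r^2$ is at most $-c_0$.

**(M2)** On the cylinder $Z:=\{r\leq\epsilon/2,\ |z|\leq\frac12-\frac w2\}$, we have $F_0=2\delta+\Phi(|X|^2)$, and $\Phi'\leq-c_0$.

**4.2 - Seeds.** A **seed** of $\mathcal B_j$ is a closed ball of radius $\sigma$ centred on a point $(0,z)$ with $|z-j|\leq\frac12-w-\sigma$. It is contained in $\mathcal B_j$. We denote by $\mathcal D(R,z)$ the closed horizontal disc of radius $R$ centred on $(0,z)$.

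**Lemma 4.2.1.** *Let $R=\epsilon/4$ or $R=w/10$. If an $F$-ball encloses $\mathcal D(R,z)$, then it encloses the closed ball of radius $\sigma$ about $(0,z\pm\zeta)$, for every $\zeta\in[\sigma,7R^2]$.*

**Proof:** For $t\leq8$, the graph of $t(R^2-r^2)$ has mean curvature at most $32$. By (8) and Lemma 2.1.1, the $F$-ball encloses the lens of height $8(R^2-r^2)$ on either side of the disc. Since $\sigma\leq R^2/2$ and $8\sigma^2\leq\sigma$, we have $7R^2+\sigma\leq8(R^2-\sigma^2)$, so these lenses contain the stated balls. $\square$

**Lemma 4.2.2.** *No $F$-ball encloses any of the following:*

*(1) a seed;*

*(2) a closed ball of radius $D$;*

*(3) a disc $\mathcal D(\epsilon/4,z)$, for any $z$;*

*(4) a disc $\mathcal D(w/10,z)$ with $|z-\frac12|=w-\sigma$.*

**Proof:** Suppose that $\Omega$ encloses a seed of $\mathcal B_0$. Let $K$ be the convex hull of its centre and the disc $\mathcal D(\epsilon/4,\frac12-3w)$. Since
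$$(\tfrac12-3w)^2+w\leq(\tfrac12-w-\sigma)^2,\qquad\epsilon/4+\sigma\leq\epsilon/2,$$
we have $K^\sigma\subset\mathcal B_0$. By (8) and Lemma 2.1.1, $\Omega$ encloses this disc. By Lemma 4.2.1, with $\zeta=5w$, it then encloses the ball of radius $\sigma$ about $(0,\frac12+2w)$, which is a seed of $\mathcal B_1$. By induction, $\Omega$ encloses a seed of $\mathcal B_j$ for every $j\geq0$. This is absurd, since $\iota(\Omega)$ is bounded, and (1) follows.

Every ball of radius $D$ contains a seed on some axis, which proves (2).

The centres of seeds fill the axis apart from intervals of length $2w+2\sigma$, and this is less than $7w-\sigma$. Thus (3) follows from (1) and Lemma 4.2.1.

Finally, a disc as in (4) has its centre at distance $2\sigma=(w/10)^2$ from the centre of a seed, so (4) follows in the same way. $\square$

By (8), Lemma 4.2.2 and Theorem 1.3.2, we obtain

**Corollary 4.2.3.** *Every $F$-ball lies within distance $\epsilon$ of a single axis.*

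## 5 - Uniqueness.

**5.1 - Reflection.** Although $F$ has no symmetry, reflection can be applied to planes which stay away from the maxima of $F_0$. We give the argument in the form that we need, since $\iota$ is not assumed to be injective.

**Lemma 5.1.1.** *Let $\Omega$ be an $F$-ball, let $e$ be a unit vector, let $h:=\langle\iota,e\rangle$, and let $\tau\in\mathbb R$. Suppose that $F(X^*)>F(X)$ whenever $X,X^*\in\iota(\Omega)$ are reflections of each other in a plane $\{\langle\cdot,e\rangle=t\}$ with $\tau<t<\langle X,e\rangle$.*

*Then $\langle\nu,e\rangle>0$ at every $\xi\in\Sigma$ where $h(\xi)>\tau$. Moreover, every segment leaving such a point in the direction $-e$, and of length less than $2(h(\xi)-\tau)$, lifts to $\Omega$ and lies in its interior apart from $\xi$.*

**Proof:** Where $\langle\nu,e\rangle>0$, let $\ell(\xi)>0$ be the distance at which the lifted ray from $\xi$ in the direction $-e$ first returns to $\Sigma$. Elsewhere, set $\ell:=0$. The function $\ell$ is lower semi-continuous, so $\alpha:=h-\ell/2$ attains its maximum $t$ at some point $\xi_0$. We must show that $t\leq\tau$, so suppose the contrary.

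On the cap $\Sigma\cap\{h>t\}$ we have $\ell\geq2(h-t)$. The reflection of this cap in the plane at height $t$ therefore lifts to $\Omega$ along the segments parallel to $e$.

Suppose first that $h(\xi_0)>t$. Then $\ell(\xi_0)=2(h(\xi_0)-t)$, so the reflected cap touches $\Sigma$ from the inside at the image of $\xi_0$. The two outward normals agree there, since both have negative component along $e$. Comparing mean curvatures yields $F(X^*)\leq F(X)$, where $X=\iota(\xi_0)$. This is absurd.

Suppose now that $h(\xi_0)=t$, so that $\langle\nu,e\rangle\leq0$ at $\xi_0$. If this inequality were strict, then $\alpha=h$ near $\xi_0$, and $h$ would have a local maximum on $\Sigma$ at $\xi_0$. This is impossible, since $\Delta_\Sigma h=-H\langle\nu,e\rangle>0$. Hence $e$ is tangent to $\Sigma$ at $\xi_0$.

Near $\xi_0$, write $\Omega$ as the subgraph of a function $u(y,\zeta)$ over the tangent plane, where $\zeta=h-t$. For $\zeta\geq0$, the function
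$$v(y,\zeta):=u(y,-\zeta)-u(y,\zeta)$$
is non-negative, and it vanishes together with its gradient at the origin. Subtracting the mean curvature equations of the two graphs, and using $F(X^*)\geq F(X)$, we find that $\mathcal Lv\leq C'v$ for some linear elliptic operator $\mathcal L$ without zeroth order term and some constant $C'$. By Hopf's lemma, $v$ vanishes near the origin. It follows that $F(X^*)=F(X)$ at nearby points of the cap, which is again absurd. $\square$

**5.2 - Confinement to one bead.** Define $\tau:=\eta/(2c_0)$, and reduce $\eta$ so that $\tau\leq w/20$.

**Lemma 5.2.1.** *After translation by an element of $\Lambda$, every $F$-ball lies in the cylinder $Z$.*

**Proof:** By Corollary 4.2.3, we may suppose that $\iota(\Omega)\subset\{r\leq\epsilon\}$. Let $e$ be a horizontal unit vector, and let $X,X^*$ be as in Lemma 5.1.1. Then
$$r(X)^2-r(X^*)^2=2t\,|X-X^*|,$$
so that, by (M1),
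$$F(X^*)-F(X)\geq(2c_0t-\eta)\,|X-X^*|>0. \tag{10}$$
Lemma 5.1.1 therefore applies to every horizontal direction.

We claim that if $\iota(\xi)=(x,z)$ for some $\xi\in\Sigma$, and if $|x|>R+2\tau$, then $\Omega$ encloses $\mathcal D(R,z)$. Indeed, given $|y|\leq R$, let $e:=(x-y)/|x-y|$. The midpoint of $x$ and $y$ satisfies
$$\Big\langle\frac{x+y}2,e\Big\rangle=\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}2>\tau .$$
By Lemma 5.1.1, the segment from $(x,z)$ to $(y,z)$ has a lift which starts at $\xi$ and ends in the interior of $\Omega$. Its end-point depends continuously on $y$, and the claim follows.

By Lemma 4.2.2, we therefore have $r\leq\epsilon/4+2\tau\leq\epsilon/2$ over the whole of $\Sigma$. We also have $r\leq w/10+2\tau\leq w/5$ at those points of $\Sigma$ where $|z-\frac12|=w-\sigma$.

Consider the function
$$q:=r^2-\tfrac12(z-\tfrac12)^2$$
over the part of $\Sigma$ lying in the slab $\{|z-\frac12|\leq w-\sigma\}$. The trace of $D^2q$ over any 2-plane is at least $1$. By (1) and (9),
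$$\Delta_\Sigma q\geq1-51(2\epsilon+w)>0 .$$
If this part of $\Sigma$ is non-empty, then $q$ attains its maximum on the boundary of the slab, and so
$$q\leq\frac{w^2}{25}-\frac{(w-\sigma)^2}2\leq-\frac{w^2}4 .$$
Hence $\Sigma$ does not meet $\{|z-\frac12|\leq w/2\}$. The same argument applies to every integer translate of this slab. Since $\Sigma$ is connected, it lies in a translate of $Z$, and since $Z$ is convex, so does $\iota(\Omega)$. $\square$

**5.3 - Nearly round spheres.** The function $R\mapsto R\,(2\delta+\Phi(R^2))$ has positive derivative on $[0,\epsilon]$. It vanishes at $0$ and exceeds $2$ at $\sigma$. It thus takes the value $2$ at exactly one point $R_*$ of this interval, and $R_*<\sigma$. The round sphere of radius $R_*$ about the origin is an $F_0$-sphere.

**Lemma 5.3.1.** *For sufficiently small $\eta$, every $F$-sphere in $Z$ is the radial graph of a function $u:S^2\to\,]0,\infty[$. Furthermore, $\|u-R_*\|_{C^2}$ tends to $0$ with $\eta$, uniformly over all such $F$ and all such spheres.*

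**Proof:** By (M2), the inequality (10) now holds for every unit vector $e$. By Lemma 5.1.1, $\langle\nu,e\rangle>0$ wherever $\langle X,e\rangle>\tau$. Taking $e$ tangent to $\Sigma$, we see that the tangential component of the position vector satisfies
$$|X^\top|\leq\tau .$$
Taking $e=X/|X|$, we see that $\langle X,\nu\rangle>0$ wherever $|X|>\tau$.

Let $\xi$ be a point of $\Sigma$ maximising $|X|$, and let $R$ be this maximum. Comparison with the sphere of radius $R$ gives $R\geq2/\sup F\geq2R_2$, where $R_2:=1/(1+\sup F_0)$. For small $\tau$, the part of $\Sigma$ where $|X|>R_2$ is locally a radial graph, and its graph function satisfies
$$|\nabla\log u|=\frac{|X^\top|}{\langle X,\nu\rangle}\leq\frac{2\tau}{R_2}.$$

Reducing $\tau$ further, every half great circle of $S^2$ leaving the radial projection of $\xi$ lifts to this part of $\Sigma$. The end-points of these lifts vary continuously within a discrete fibre, and therefore coincide. We thus obtain a section $S^2\to\Sigma$ of the radial projection, whose image is open and closed. It follows that $\Sigma$ is the radial graph of a function $u$ with $\|u-R\|_{C^1}=O(\tau)$.

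The equation $H=F$ is therefore uniformly elliptic. Since $F$ is bounded in $C^1$, the Hölder gradient estimate and the Schauder estimate [13] bound $u$ in $C^{2,\alpha}$, for some $\alpha>0$. As $\eta$ tends to $0$, every sequence of such functions thus subconverges in $C^2$ to a constant $R\in[2R_2,\epsilon/2]$ which satisfies $R\,(2\delta+\Phi(R^2))=2$. This constant is $R_*$, and the result follows. $\square$

**Proof of Theorem 1.1.2:** On the sphere of radius $R_*$ we have $\partial_\nu F_0=-2R_*$. The eigenvalues of its Jacobi operator $J$ are therefore
$$\frac{l(l+1)-2}{R_*^2}+2R_*,\qquad l=0,1,2,\dots$$
Since $R_*<1$, the eigenvalue with $l=0$ is negative, and it is simple. All the others are positive. Thus $J$ is invertible and has index $1$.

Given a radial graph $u$ and a function $F$, consider the difference between the mean curvature of the graph and the restriction of $F$ to it. This defines a $C^1$ map from a neighbourhood of $(R_*,F_0)$ in $W^{2,4}(S^2)\times C^1(Z)$ into $L^4(S^2)$. Its derivative with respect to $u$ at $(R_*,F_0)$ is $J$. By the implicit function theorem, for sufficiently small $\eta$ there is exactly one solution $u$ in a fixed neighbourhood of $R_*$. It is smooth by elliptic regularity, and its graph bounds an $F$-ball in $Z$.

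By Lemma 5.3.1, after reducing $\eta$, every $F$-sphere in $Z$ coincides with this one. It is $C^2$-close to the round sphere, so it is embedded and strictly convex. The coefficients of its Jacobi operator are uniformly close to those of $J$, so it is non-degenerate and has index $1$.

Since $F_0$ is $\Lambda$-periodic, the same value of $\eta$ serves about every point of $\Lambda$. By Lemma 5.2.1, there are no other $F$-spheres. $\square$

## A - Bibliography.

[1] Alexander R., Alexander S., Geodesics in Riemannian manifolds-with-boundary, *Indiana Univ. Math. J.*, **30**, (1981), 481–488

[2] Alexander S., Berg I. D., Bishop R. L., The Riemannian obstacle problem, *Illinois J. Math.*, **31**, (1987), 167–184

[3] Alexander S., Berg I. D., Bishop R. L., Geometric curvature bounds in Riemannian manifolds with boundary, *Trans. Amer. Math. Soc.*, **339**, (1993), 703–716

[4] Alexandrov A. D., A characteristic property of spheres, *Ann. Mat. Pura Appl.*, **58**, (1962), 303–315

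[5] Arnold V. I., First steps in symplectic topology, *Russian Math. Surveys*, **41**, (1986), no. 6, 1–21

[6] Bellettini C., Wickramasekera N., The inhomogeneous Allen–Cahn equation and the existence of prescribed-mean-curvature hypersurfaces, arXiv:2010.05847

[7] Bridson M. R., Haefliger A., *Metric spaces of non-positive curvature*, Springer, (1999)

[8] Caldiroli P., Musina R., Existence of minimal H-bubbles, *Commun. Contemp. Math.*, **4**, (2002), 177–209

[9] Cheng D. R., Zhou X., Existence of constant mean curvature 2-spheres in Riemannian 3-spheres, *Comm. Pure Appl. Math.*, **76**, (2023), 3374–3436

[10] Chow B., Gulliver R., Aleksandrov reflection and geometric evolution of hypersurfaces, *Comm. Anal. Geom.*, **9**, (2001), 261–280

[11] Conley C., Zehnder E., The Birkhoff–Lewis fixed point theorem and a conjecture of V. I. Arnold, *Invent. Math.*, **73**, (1983), 33–49

[12] Gao R., Zhu M., Min-max theory and existence of H-spheres with arbitrary codimensions, arXiv:2407.11945

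[13] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer, (2001)

[14] Ginzburg V. L., On closed trajectories of a charge in a magnetic field. An application of symplectic geometry, in *Contact and symplectic geometry*, Cambridge Univ. Press, (1996), 131–148

[15] Giusti E., On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions, *Invent. Math.*, **46**, (1978), 111–137

[16] Goldman M., Novaga M., Volume-constrained minimizers for the prescribed curvature problem in periodic media, arXiv:1103.5161

[17] Gromov M., Lawson H. B., Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, *Publ. Math. IHÉS*, **58**, (1983), 83–196

[18] Hoffman D., Meeks W. H., The strong halfspace theorem for minimal surfaces, *Invent. Math.*, **101**, (1990), 373–377

[19] Korevaar N., Kusner R., Solomon B., The structure of complete embedded surfaces with constant mean curvature, *J. Differential Geom.*, **30**, (1989), 465–503

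[20] Kozlov V. V., Calculus of variations in the large and classical mechanics, *Russian Math. Surveys*, **40**, (1985), no. 2, 37–71

[21] Meeks W. H., Tinaglia G., Curvature estimates for constant mean curvature surfaces, *Duke Math. J.*, **168**, (2019), 3057–3102

[22] Pacard F., Xu X., Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.*, **128**, (2009), 275–295

[23] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, arXiv:1010.1879

[24] Schoen R., Estimates for stable minimal surfaces in three-dimensional manifolds, in *Seminar on minimal submanifolds*, Ann. of Math. Stud., **103**, (1983), 111–126

[25] Simon L., *Lectures on geometric measure theory*, Australian National University, (1983)

[26] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[27] White B., The maximum principle for minimal varieties of arbitrary codimension, *Comm. Anal. Geom.*, **18**, (2010), 421–432

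[28] Yau S.-T., Problem section, in *Seminar on differential geometry*, Ann. of Math. Stud., **102**, (1982), 669–706

[29] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.*, **147**, (1991), 381–396

[30] Zhou X., Zhu J. J., Existence of hypersurfaces with prescribed mean curvature I - Generic min-max, *Camb. J. Math.*, **8**, (2020), 311–362
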